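\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{se}[thm]{}

\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hearing the shape of a Riemann surface\\ without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cornelissen and Marcolli attached a spectral triple to a Schottky uniformization of a compact Riemann surface, and showed that its zeta functions determine the surface up to complex conjugation. Their proof rests on an ergodic rigidity theorem. We give a short direct proof. Once a limit point is placed at infinity, Euclidean distances between limit points can be read off from the transformation law of the Patterson--Sullivan measure, and the boundary map turns out to be an isometry between subsets of the plane.
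\end{abstract}

\section*{Introduction}

A compact Riemann surface $X$ of genus $g\geq 2$ is the quotient of $\P^1(\C)-\Lambda$ by a Schottky group $\Gamma$ with limit set $\Lambda$. Cornelissen and Marcolli \cite{CM} built a spectral triple from these data and proved that $X$ can be recovered from its zeta functions, up to complex conjugation. This note gives an elementary proof of their theorem.

\paragraph{The spectral triple} The algebra is $A=C(\Lambda)$. It acts on $H=L^2(\Lambda,\mu)$, where $\mu$ is the Patterson--Sullivan measure, and the Dirac operator $D$ comes from the filtration of $H$ by word length. Each element $a$ of the algebra $A_\infty$ of locally constant functions has a zeta function $\zeta_{X,a}(s)=\tr(a|D|^s)$. Section \ref{s1} contains the definitions.

\paragraph{Rigidity} Take two surfaces $X_1,X_2$ of genus $g_1,g_2\geq2$, each with a Schottky group and a choice of free generators. If $g_1=g_2$, matching the generators gives an equivariant homeomorphism $\Phi:\Lambda_1\to\Lambda_2$, the \emph{boundary map}, which identifies the two algebras.

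\begin{introthm}[Cornelissen--Marcolli]\label{tA}
If $\zeta_{X_1,1}=\zeta_{X_2,1}$, then $g_1=g_2$. If moreover $\zeta_{X_1,a\circ\Phi}=\zeta_{X_2,a}$ for every locally constant function $a$ on $\Lambda_2$, then $X_1$ and $X_2$ are conformally or anti-conformally equivalent.
\end{introthm}

The proof has two parts. First, letting $s\to-\infty$ shows that $g_1=g_2$ and $\Phi_*\mu_1=\mu_2$. This observation is due to de Jong \cite[\S4]{dJ}, who made it for the analogous triple of a graph. It replaces the Gram--Schmidt computation of \cite{CM}, and we reprove it in Section \ref{s2}. The difficulty lies in the second part.

\begin{introthm}\label{tB}
If $g_1=g_2$ and $\Phi_*\mu_1=\mu_2$, then $\Phi$ is the restriction of a conformal or anti-conformal automorphism of $\P^1(\C)$ that conjugates $\Gamma_1$ to $\Gamma_2$.
\end{introthm}

Our contribution is the proof of Theorem \ref{tB} in Section \ref{s3}. In suitable coordinates, $\Phi$ fixes $0,1,\infty$ and one generator of each group is a dilation. A M\"obius map with pole $p$ has derivative $\mathrm{const}\cdot(z-p)^{-2}$, and the poles of the elements of $\Gamma$ are now dense in the limit set. Comparing derivatives therefore gives $|\Phi z-\Phi u|=|z-u|^t$ for some $t>0$. The powers of the dilation force $t=1$, and an isometry of plane sets that fixes $0$ and $1$ is the identity or complex conjugation.

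\paragraph{What was needed before?} The statement of Theorem \ref{tB} is known. Sullivan \cite{Su82} proved a measurable version for conformal measures of equal dimension, using ergodicity of the action on pairs of limit points. Tukia \cite{Tu} removed the assumption on the dimensions, and Yue \cite{Yue} treated groups of real rank one. Kim and Oh \cite{KO} recover these results through higher rank conformal measures. In \cite{CM}, Yue's theorem is combined with a Zariski density lemma and with the classification of the automorphisms of $\PGL(2,\C)$. The shortest earlier route to Theorem \ref{tA} that we know of is de Jong's observation followed by one of these rigidity theorems.

The proof below uses none of them. From the literature it takes only what is needed to define the triple: the uniformization, the coding of $\Lambda$ by words, and the transformation law of $\mu$. Several of its ideas have precedents. Passing from Radon--Nikodym derivatives to distances is Sullivan's strategy \cite{Su82}. Normalizing a loxodromic element and expanding along its powers is familiar from length spectrum rigidity \cite{Kim,BC}. The equality $t=1$ is an instance of the fact that a snowflake of an infinite metric space has no isometric embedding in a Euclidean space \cite{LRW}; here it follows from the double angle formula.

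\section{The spectral triple of a marked Schottky group}\label{s1}

\begin{se}[Words and limit points]
Let $F_g$ be the free group on $g\geq2$ generators, and $\partial F_g$ the Cantor set of infinite reduced words, on which $F_g$ acts from the left. A \emph{marked Schottky group} is an injective homomorphism $\rho:F_g\to\PGL(2,\C)$ whose image $\Gamma$ is a Schottky group. Its limit set is coded by a homeomorphism $\iota:\partial F_g\to\Lambda$ with $\iota(w\xi)=\rho(w)\iota(\xi)$ for $w\in F_g$, $\xi\in\partial F_g$ (Floyd \cite{Fl}). For two marked groups of the same rank, the boundary map is $\Phi=\iota_2\circ\iota_1^{-1}$. Thus
\begin{equation}\label{equiv}
\Phi\circ\rho_1(w)=\rho_2(w)\circ\Phi\qquad(w\in F_g).
\end{equation}

Write $\overrightarrow{w}\subseteq\Lambda$ for the image of the set of infinite words that begin with the reduced word $w$. These sets are open and closed, and form a basis of the topology. Given $w$ and $\xi$, all but at most two of the $2g$ letters $b$ make $wb\xi$ reduced. Hence \emph{every $\Gamma$-orbit in $\Lambda$ is dense}.
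\end{se}

\begin{se}[The measure]
The Patterson--Sullivan measure \cite{Pa,Su79} is a Borel probability measure $\mu$ on $\Lambda$ such that
\begin{equation}\label{conf}
\mu(\gamma E)=\int_E\|\gamma'\|^{\delta}\,d\mu\qquad(\gamma\in\Gamma,\ E\subseteq\Lambda\text{ Borel}),
\end{equation}
where $\delta>0$ is the Hausdorff dimension of $\Lambda$. The derivative is measured in a conformal metric $\omega(z)|dz|$, so that
\[
\|\gamma'(z)\|=\frac{\omega(\gamma z)}{\omega(z)}\,|\gamma'(z)|\qquad(z,\gamma z\neq\infty).
\]
The usual choices are the spherical metric attached to a base point in hyperbolic space, or the Euclidean metric if $\infty\notin\Lambda$. To cover all conventions, we allow any conformal metric that is continuous on $\Lambda$, chosen independently for each group. The support of $\mu$ is closed, non-empty and $\Gamma$-invariant, so it is all of $\Lambda$.
\end{se}

\begin{df}[\cite{CM}]
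Let $A=C(\Lambda)$ act on $H=L^2(\Lambda,\mu)$ by multiplication. Let $A_n$ be the span of the characteristic functions $\chi_{\overrightarrow{w}}$ with $w$ of length at most $n$, and put $A_\infty=\bigcup A_n$. The sets $\overrightarrow{w}$ with $w$ of length $n$ partition $\Lambda$ and have positive measure. So $A_n$ is a subspace of $H$ of dimension $d_n$, where
\[
d_0=1,\qquad d_n=2g(2g-1)^{n-1}\quad(n\geq1).
\]
Let $P_n$ be the orthogonal projection onto $A_n$, and put $Q_0=P_0$ and $Q_n=P_n-P_{n-1}$ for $n\geq 1$. The Dirac operator and the zeta functions are
\[
D=\sum_{n\geq0}d_n^3\,Q_n,\qquad \zeta_{X,a}(s)=\tr(a|D|^s)\quad(a\in A_\infty,\ \re s\ll0).
\]
\end{df}

\section{Genus and measure from the zeta functions}\label{s2}

Both invariants appear in the first two terms of a Dirichlet series.

\begin{prop}[cf.\ de Jong \cite{dJ}]\label{limit}
As $s\to-\infty$ through real values,
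\[
\zeta_{X,a}(s)\to\int_\Lambda a\,d\mu\qquad\text{and}\qquad\bigl(\zeta_{X,1}(s)-1\bigr)^{1/(3s)}\to 2g.
\]
\end{prop}

\begin{proof}
The rank of $Q_n$ is at most $d_n$. So for $s\leq-1$ the operator $|D|^s$ is of trace class, and
\[
\zeta_{X,a}(s)=\sum_{n\geq0}d_n^{3s}\tr(aQ_n),\qquad|\tr(aQ_n)|\leq\|a\|_\infty\,d_n.
\]
Since $Q_0$ projects onto the unit vector $1$, the term $n=0$ is $\int a\,d\mu$. By dominated convergence, $\sum_{n\geq2}d_n(d_n/d_1)^{3s}\to0$. Hence
\begin{equation}\label{expand}
\zeta_{X,a}(s)=\int_\Lambda a\,d\mu+(2g)^{3s}\bigl(\tr(aQ_1)+o(1)\bigr).
\end{equation}
Both limits follow, because $\tr Q_1=2g-1>0$.
\end{proof}

\section{Conjugacy from equality of measures}\label{s3}

We turn to Theorem \ref{tB}, in a slightly more precise form.

\begin{thm}\label{rigid}
Let $\rho_1,\rho_2$ be marked Schottky groups of rank $g\geq2$ with $\Phi_*\mu_1=\mu_2$. Then $\delta_1=\delta_2$, and $\Phi$ extends to a conformal or anti-conformal automorphism $\sigma$ of $\P^1(\C)$ with $\rho_2(w)=\sigma\rho_1(w)\sigma^{-1}$ for all $w\in F_g$.
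\end{thm}

\begin{proof}
We may conjugate each $\rho_i$ by a M\"obius map, carrying along $\iota_i$, the measure and the metric. Let $x,y$ be two of the generators of $F_g$, and arrange that
\[
\iota_i(xxx\cdots)=0,\qquad\iota_i(yyy\cdots)=1,\qquad\iota_i(x^{-1}x^{-1}x^{-1}\cdots)=\infty\qquad(i=1,2).
\]
Then $\Phi$ fixes $0,1,\infty$. The map $\rho_i(x)$ fixes $0$ and $\infty$, so it is a dilation $z\mapsto k_iz$. Since $k_i^n=\iota_i(x^nyyy\cdots)\to0$, we have $0<|k_i|<1$ and $\Phi(k_1^n)=k_2^n$. Put
\[
K=\Lambda_1-\{\infty\},\qquad t=\delta_1/\delta_2>0.
\]

\begin{lem}\label{der}
Let $w\in F_g$ and $\gamma_i=\rho_i(w)$. If $z$ and $\gamma_1z$ lie in $K$, then
\[
|\gamma_2'(\Phi z)|=|\gamma_1'(z)|^t.
\]
In particular, $|k_2|=|k_1|^t$.
\end{lem}

\begin{proof}
By \eqref{equiv} and the hypothesis, $\mu_1(\gamma_1E)=\mu_2(\gamma_2\Phi E)$ for every Borel set $E\subseteq\Lambda_1$. Applying \eqref{conf} to both sides gives
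\[
\int_E\|\gamma_1'(z)\|^{\delta_1}\,d\mu_1(z)=\int_E\|\gamma_2'(\Phi z)\|^{\delta_2}\,d\mu_1(z).
\]
The integrands are continuous and $\mu_1$ has full support, so they agree everywhere on $\Lambda_1$. In terms of the positive continuous function $h(z)=\omega_1(z)^t/\omega_2(\Phi z)$ on $K$, this reads
\[
|\gamma_2'(\Phi z)|=\frac{h(\gamma_1z)}{h(z)}\,|\gamma_1'(z)|^t.
\]
For $w=x$, it says that $h(k_1z)/h(z)$ does not depend on $z\in K$. The value at $z=0$ is $1$. Hence $h(z)=h(k_1^nz)\to h(0)$, so $h$ is constant and cancels.
\end{proof}

\begin{lem}\label{dist}
For all $z,u\in K$, we have $|\Phi z-\Phi u|=|z-u|^t$.
\end{lem}

\begin{proof}
Let $p\in K$ be in the $\Gamma_1$-orbit of $\infty$, and choose $w$ such that $\gamma_1=\rho_1(w)$ has its pole at $p$. By \eqref{equiv}, $\gamma_2=\rho_2(w)$ has its pole at $\Phi p$. Thus $\gamma_1'(z)$ and $\gamma_2'(z)$ are non-zero constant multiples of $(z-p)^{-2}$ and $(z-\Phi p)^{-2}$, respectively. Lemma \ref{der} gives a constant $C_p>0$ with
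\[
|\Phi z-\Phi p|=C_p\,|z-p|^t\qquad(z\in K).
\]
If $q\neq p$ is another such point, the left side at $z=q$ is symmetric in $p$ and $q$, so $C_p=C_q$. Call the common value $C$. These points are dense in $K$, so by continuity $|\Phi z-\Phi u|=C|z-u|^t$ for all $z,u\in K$. Taking $z=1$ and $u=0$ gives $C=1$.
\end{proof}

\begin{lem}\label{one}
We have $t=1$.
\end{lem}

\begin{proof}
By Lemma \ref{dist}, $|1-k_2^n|=|1-k_1^n|^t$. Take logarithms, and use $\log|1-v|=-\re v+O(|v|^2)$ for $v\to0$. With $r=\max\{|k_1|,|k_2|\}<1$, we get
\[
\re(k_2^n)=t\re(k_1^n)+O(r^{2n})\qquad(n\to\infty).
\]
Suppose $|k_1|\neq|k_2|$, and let $\theta$ be the argument of the $k_i$ of larger modulus. Dividing by $r^n$ shows that $\cos n\theta\to0$. This is impossible, since $\cos2n\theta=2\cos^2n\theta-1$. Hence $|k_1|=|k_2|=|k_1|^t$, and $t=1$.
\end{proof}

So $\delta_1=\delta_2$, and $\Phi$ preserves distances on $K$. As it fixes $0$ and $1$, the numbers $\Phi z$ and $z$ have the same modulus and the same real part. Therefore $\Phi z\in\{z,\bar z\}$ for each $z\in K$. If we had $\Phi z=z$ and $\Phi u=\bar u$ for two non-real points $z,u\in K$, then
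\[
0=|z-\bar u|^2-|z-u|^2=4\im(z)\im(u)\neq0.
\]
Hence $\Phi$ is the restriction of a map $\sigma$ that is either the identity or complex conjugation. By \eqref{equiv}, the M\"obius maps $\sigma\rho_1(w)\sigma^{-1}$ and $\rho_2(w)$ agree on the infinite set $\Lambda_2$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
By Proposition \ref{limit}, the first hypothesis gives $g_1=g_2$. The second gives $\int a\circ\Phi\,d\mu_1=\int a\,d\mu_2$ for all locally constant $a$. These functions are dense in $C(\Lambda_2)$, so $\Phi_*\mu_1=\mu_2$. The map $\sigma$ of Theorem \ref{rigid} sends $\P^1(\C)-\Lambda_1$ onto $\P^1(\C)-\Lambda_2$ and conjugates $\Gamma_1$ to $\Gamma_2$. It therefore descends to a conformal or anti-conformal isomorphism $X_1\to X_2$.
\end{proof}

\section{Remarks and questions}

\begin{se}
In the arXiv version of \cite{CM}, the constant term of $\zeta_{X,a}$ is displayed as $1$. De Jong \cite{dJ} pointed out that it is $\int a\,d\mu$. Theorem \ref{tA} stays true if this term is discarded, since the next term of \eqref{expand} determines both $g$ and $\mu$. Indeed, if $w$ has first letter $b$, computing $\tr(\chi_{\overrightarrow{w}}P_1)$ in the orthogonal basis of $A_1$ given by the letters yields
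\[
\tr(\chi_{\overrightarrow{w}}\,Q_1)=\mu(\overrightarrow{w})\bigl(\mu(\overrightarrow{b})^{-1}-1\bigr).
\]
The case $w=b$ gives $\mu(\overrightarrow{b})$, which lies strictly between $0$ and $1$. The general case then gives $\mu(\overrightarrow{w})$.
\end{se}

\begin{se}
The proof makes no distinction for limit sets that lie on a circle. In that case $\Gamma$ is not Zariski dense in $\PGL(2,\C)$ regarded as a real algebraic group. In our coordinates $K$ is then real, and both choices of $\sigma$ work.
\end{se}

\begin{se}
Ergodic theory can be avoided because the zeta functions give equality of the two measures, so that only continuous functions have to be compared. The theorems of Tukia and Yue also apply when $\Phi$ is merely absolutely continuous. Theorem \ref{tA} does not need this, and we have not reproved it. Our argument does cover a positive continuous density, which can be absorbed into the metric $\omega$. For Schottky groups, is there an equally short way to see that a measurable density must have a continuous version?
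\end{se}

\end{document}
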